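\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\title{Metric Dimension on di-trees by path packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric basis of a digraph is a smallest set of vertices that reaches every vertex and tells any two vertices apart by their distances from it. Dailly, Foucaud and Hakanen stated that one can be found in linear time when the underlying graph is a tree, 2-cycles being allowed. We give a short, self-contained proof of this theorem. We attach a path to each vertex of in-degree~1, and show that the metric dimension is the number of vertices of in-degree at most~1 minus the largest number of these paths that are pairwise disjoint. A single greedy pass then finds a metric basis. We also show that the original algorithm, as written in its arXiv version, fails on a digraph with five vertices, so our argument repairs the theorem as well as simplifying its proof.
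\end{abstract}

\section{Introduction}

How many landmarks are needed to recognize every vertex of a network from its distances to them? This question, raised by Slater~\cite{S75} and by Harary and Melter~\cite{HM76}, leads to the notion of metric dimension.

For digraphs, we use the conventions of~\cite{A23,DFH}. Let $\dist(x,y)$ be the least length of a directed path from $x$ to $y$, or $\infty$ if there is none. When it is finite, $x$ \emph{reaches} $y$; in particular, every vertex reaches itself. A set $S$ of vertices is \emph{resolving} if every vertex is reached by some vertex of $S$ and, for all distinct vertices $v,v'$, some $s\in S$ has $\dist(s,v)\neq\dist(s,v')$. A smallest resolving set is a \emph{metric basis}, its size is the \emph{metric dimension}, and \MD{} is the problem of computing this size.

On undirected graphs, \MD{} is NP-hard for planar graphs and polynomial for outerplanar graphs~\cite{DPSL17}, and it takes linear time on trees~\cite{HM76,KRR96,S75}. Araujo et al.~\cite{A23} solved it in linear time on oriented trees. Both kinds of trees are \emph{di-trees}, that is, digraphs obtained from a tree by replacing each edge with one arc or with two opposite arcs. The leading theorem of Dailly, Foucaud and Hakanen~\cite[Theorem~4]{DFH} is a linear-time algorithm that finds a metric basis of any di-tree. It processes the strongly connected components with separate rules for almost-in-twins, special legs, ordinary legs and components that are paths, and its proof is a long case analysis. Recently, Hakanen and Pavan~P~D~\cite[Theorem~3.5]{HP26} considered the stronger notion of a solid-resolving set, and proved that in a di-tree the vertices of in-degree at most~1 form a smallest such set.

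\smallskip
\noindent\emph{Our results.} We give a new proof that a metric basis of an arbitrary di-tree can be computed in linear time, together with a formula for its size (Theorem~\ref{thm-main}). We start from the vertices of in-degree at most~1, and show that choosing which of them to discard is a problem of packing paths in a tree. One rule thus replaces all the rules above. The proof makes no use of strongly connected components, and it does not rely on the undirected or the oriented case. Our algorithm differs from that of~\cite{DFH}, and some change is unavoidable, since the latter can return a set that is not resolving (Proposition~\ref{prop-example}). We do not revisit the other results of~\cite{DFH}, on unicyclic graphs, modular width and NP-hardness.

Several ingredients have precedents. The tails defined below generalize the legs of undirected trees and the escalators of~\cite{DFH}. Reducing an arbitrary pair of vertices to two neighbors of a common vertex is the idea behind the characterization of resolving sets of trees by D\'iaz et al.~\cite[Section~4.1]{DPSL17}, and it is also used in~\cite{DFH}. Backtracking along in-arcs to a vertex of in-degree at most~1 appears in~\cite{HP26}. The greedy packing of paths in a tree is classical: it is a special case of Gavril's algorithm for independent sets in chordal graphs~\cite{G72}. Our contribution is the reduction to this packing problem.

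\section{A formula and an algorithm for di-trees}

Let $T$ be a di-tree with $n$ vertices. We write $x\to u$ for an arc, and keep the word \emph{edge} for a pair $\{x,u\}$ of the underlying tree, so two opposite arcs have the same edge. Adjacency and components refer to the underlying graph. The set of in-neighbors of $v$ is $N^-(v)$, and $n_i$ is the number of vertices of in-degree~$i$. A vertex is a \emph{source} if it has in-degree~0, and a \emph{tip} if it has in-degree~1.

\begin{definition}\label{def-tail}
A \emph{tail} is a directed path $v_k\to\dots\to v_1\to v_0$, with $k\geq1$, such that $v_0$ is a tip and $N^-(v_i)=\{v_{i-1},v_{i+1}\}$ whenever $0<i<k$.
\end{definition}

Arcs leaving a tail are unrestricted; see Figure~\ref{fig-tail}. A tail is forced in both directions. Going backwards, $v_1$ is the only in-neighbor of $v_0$, and $v_{i+1}$ is the in-neighbor of $v_i$ other than $v_{i-1}$. Going forwards from an arc $v_{i+1}\to v_i$, the tail stops if $v_i$ is a tip, and otherwise moves to the other in-neighbor of $v_i$. Hence:
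\begin{itemize}
\item[(T1)] for each tip $t$ there is a unique longest tail $P_t$ ending at $t$, and the tails ending at $t$ are exactly the final segments of $P_t$ with at least one arc;
\item[(T2)] tails ending at different tips have no arc in common.
\end{itemize}

\begin{definition}\label{def-trace}
The \emph{trace} $L_t$ of a tip $t$ is the set of all edges and vertices of $P_t$, except for $t$ itself. A \emph{packing} is a set of tips with pairwise disjoint traces, and $\nu$ is the largest size of a packing.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,thick,inner sep=2pt},>=Latex]
\foreach \i in {0,...,3}
  \node[v,label={[label distance=3mm]above:$v_{\i}$}] (v\i) at (-1.6*\i,0) {};
\node[v] (y) at (-1.6,-1.1) {};
\node[v] (z) at (0,-1.1) {};
\draw[->,very thick] (v3) to (v2);
\draw[->,very thick,bend left=20] (v2) to (v1);
\draw[->,very thick,bend left=20] (v1) to (v0);
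\draw[->,bend left=20] (v1) to (v2);
\draw[->,bend left=20] (v0) to (v1);
\draw[->] (v1) to (y);
\draw[->] (v0) to (z);
\draw[dashed,rounded corners] (-5.15,-0.38) rectangle (-0.22,0.38);
\end{tikzpicture}
\caption{The tail $P_{v_0}$ (bold arcs) and the trace of $v_0$ (dashed box).}
\label{fig-tail}
\end{figure}

Let $T^*$ be the underlying tree with every edge subdivided once. Its nodes are the vertices and the edges of $T$, and every trace is the node set of a path of $T^*$.

\begin{algorithm}[ht]
\caption{A metric basis from a greedy packing.}\label{alg-main}
\KwIn{A di-tree $T$.}
\KwOut{A metric basis of $T$.}
Compute the trace $L_t$ of every tip $t$\;
Root $T^*$ anywhere, and let $r_t$ be the node of $L_t$ closest to the root\;
$I\leftarrow\emptyset$\;
\ForEach{tip $t$, by non-increasing depth of $r_t$}{
  \If{no element of $L_t$ is marked}{
    Add $t$ to $I$ and mark all elements of $L_t$\;
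  }
}
\Return the set of all sources and all tips not in $I$\;
\end{algorithm}

\medskip
\noindent\textbf{Explanation of Algorithm~\ref{alg-main}.} Two tips cannot both be discarded if their tails leave a common vertex, as the next vertices on the two tails would be confused. Nor can they both be discarded if they form a 2-cycle, as nothing would reach them; this is why traces contain edges. The theorem below shows that there is no other obstruction, and the algorithm discards as many tips as these two constraints allow. In an oriented tree, every $P_t$ is a single arc, and we discard one tip from each class of tips with the same in-neighbor, as in~\cite{A23}. In an undirected tree other than a path, the paths $P_t$ are the legs, and we discard one leaf for each vertex at which legs are attached, as in~\cite{KRR96}.

\begin{theorem}\label{thm-main}
Every di-tree $T$ has metric dimension $n_0+n_1-\nu$, and Algorithm~\ref{alg-main} returns a metric basis of $T$ in time $O(n)$.
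\end{theorem}

\begin{proof}
We bound the size of every resolving set from below, then show that any packing can be discarded, and finally check that the algorithm finds a largest packing in linear time.

\medskip
\noindent\textbf{Step 1: every resolving set $S$ has at least $n_0+n_1-\nu$ vertices.}
Consider a tail with first arc $x\to u$ that avoids $S\setminus\{x\}$. Its vertices other than $x$ form a set that is disjoint from $S$ and is entered only by the arc $x\to u$. Hence $\dist(s,u)=\dist(s,x)+1$ for all $s\in S$, where $\infty+1=\infty$. As $S$ is resolving, this equation holds for at most one vertex $u$. By (T2), we get:
\begin{equation}\label{eq-tails}
\text{two tails from a vertex $x$ to different tips cannot both avoid $S\setminus\{x\}$.}
\end{equation}

Let $J$ be the set of tips $t$ such that no vertex of $P_t$, except possibly the first, is in $S$. Let $t,t'\in J$ be distinct. By~\eqref{eq-tails}, $L_t$ and $L_{t'}$ share no vertex. If they shared an edge, each end of it would be missing from one of the two traces, so this edge would be $\{t,t'\}$. It would be the last edge of both $P_t$ and $P_{t'}$, giving $N^-(t)=\{t'\}$ and $N^-(t')=\{t\}$. As $t,t'\notin S$, no vertex of $S$ would reach $t$. Thus $J$ is a packing, and $|J|\leq\nu$.

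For each tip $t\notin J$, let $f(t)$ be the last vertex of $S$ on $P_t$. It is not the first vertex of $P_t$, so either it equals $t$ or it has in-degree~2. If $f(t)=f(t')=x$ with $t\neq t'$, then $x$ must have in-degree~2, and the final segments of $P_t$ and $P_{t'}$ starting at $x$ contradict~\eqref{eq-tails}. So $f$ is injective, and $S$ contains at least $n_1-|J|\geq n_1-\nu$ vertices that are not sources. It also contains the $n_0$ sources, since a source is reached only by itself.

\medskip
\noindent\textbf{Step 2: for every packing $I$, the set $\B$ of all sources and all tips not in $I$ is resolving.}
Call an arc \emph{free} if it lies on $P_t$ for some $t\in I$. If $x\to u$ lies on $P_t$, then both $x$ and $\{x,u\}$ belong to $L_t$. Since each $P_t$ is a path and $I$ is a packing,
\begin{equation}\label{eq-free}
\text{no two free arcs leave the same vertex, and no two free arcs are opposite.}
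\end{equation}

\begin{claim}
Let $x$ and $u$ be adjacent. If no vertex of $\B$ reaches $u$ in $T-x$, then the arc $x\to u$ exists and is free.
\end{claim}

We use induction on the order of the component of $T-x$ containing $u$. Note that $u\notin\B$, so $u$ is not a source, and if it is a tip then $u\in I$. Let $W=N^-(u)\setminus\{x\}$. If $W$ is empty, then $N^-(u)=\{x\}$ and $u\in I$, so $x\to u$ is free.

Otherwise, take any $w\in W$. The component of $T-u$ containing $w$ lies strictly inside the component of $T-x$ containing $u$. No vertex of $\B$ reaches $w$ in $T-u$, for it would then reach $u$ in $T-x$. By induction, $u\to w$ is a free arc, say of $P_t$ with $t\in I$. Since $w\in W$ was arbitrary, \eqref{eq-free} gives $W=\{w\}$. If $u$ were a tip, then $w\to u$ would be free as well, contrary to~\eqref{eq-free}. Hence $N^-(u)=\{x,w\}$, and putting $x$ in front of the segment $u\to w\to\dots\to t$ of $P_t$ gives a tail. By (T1), $x\to u$ lies on $P_t$. This proves the claim.

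\smallskip
Suppose that some vertex $u$ is not reached from $\B$. It is not a source, so it has an in-neighbor $x$, which is not reached either. By the claim, both $x\to u$ and $u\to x$ are free, contrary to~\eqref{eq-free}. So $\B$ reaches every vertex.

Now let $v\neq v'$, and let $b\in\B$ reach $v$. We may assume that $\dist(b,v)=\dist(b,v')$. The directed paths from $b$ to $v$ and to $v'$ then part at a vertex $x$, along distinct arcs $x\to u$ and $x\to u'$ respectively, and $\dist(x,v)=\dist(x,v')=k$ for some $k\geq1$. By~\eqref{eq-free} and symmetry, we may assume that $x\to u$ is not free. By the claim, some $b'\in\B$ reaches $u$ in $T-x$. The path of the underlying tree from $b'$ to $v'$ goes through $u$ and then $x$, so
\[
\dist(b',v)\;\leq\;\dist(b',u)+k-1\;<\;\dist(b',u)+1+k\;\leq\;\dist(b',v').
\]
Thus $\B$ is resolving. It has $n_0+n_1-|I|$ vertices, so by Step~1 it is a metric basis whenever $|I|=\nu$.

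\medskip
\noindent\textbf{Step 3: the algorithm finds a packing of size $\nu$ in linear time.}
The marks ensure that the computed set $I$ is a packing. If a tip $t'$ is rejected, then $L_{t'}$ shares a node $z$ with $L_t$ for some $t\in I$ treated earlier. Both $r_t$ and $r_{t'}$ lie on the path of $T^*$ from $z$ to the root, and $r_t$ is at least as deep as $r_{t'}$. So $r_t$ lies between $z$ and $r_{t'}$, and therefore in $L_{t'}$. Consequently every trace meets the set $\{r_t : t\in I\}$, and no packing has more than $|I|$ tips.

To compute $P_t$, start from the arc entering $t$ and extend the tail backwards for as long as its first vertex has in-degree~2 and has its second vertex as an in-neighbor. Each extension takes constant time. By (T2), the paths $P_t$ have at most $2(n-1)$ arcs in total. Hence computing the traces and the nodes $r_t$, and testing and setting the marks, takes time $O(n)$. The depths are integers below $2n$, obtained by one traversal of $T^*$, so a bucket sort orders the tips in time $O(n)$.
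\end{proof}

We finish with the example announced in the introduction. It refers to the algorithm as written in the arXiv version of~\cite{DFH}, whose terminology we use in the second half of the proof.

\begin{proposition}\label{prop-example}
For $m\geq2$, let $T_m$ consist of a directed path $a_0\to a_1\to\dots\to a_m$ and, for $1\leq i\leq m$, a vertex $b_i$ with arcs $a_i\to b_i$ and $b_i\to a_i$. The metric dimension of $T_m$ is $1+\lfloor m/2\rfloor$, whereas Algorithm~1 of~\cite{DFH} returns $\{a_0\}$.
\end{proposition}

\begin{proof}
The only source is $a_0$, the tips are $b_1,\dots,b_m$, and $P_{b_i}$ is $a_{i-1}\to a_i\to b_i$. The traces of distinct tips $b_i$ and $b_j$ meet exactly when $|i-j|=1$. So $\nu=\lceil m/2\rceil$, and Theorem~\ref{thm-main} gives the metric dimension.

The algorithm of~\cite{DFH} first takes $a_0$. Each vertex has at most one out-arc that is not in a 2-cycle, so no set of almost-in-twins has two elements. Each strongly connected component other than $\{a_0\}$ is a path $\{a_i,b_i\}$ whose only dummy vertex is its endpoint $a_i$, so neither the rules for paths nor the rule for vertices of degree at least~3 apply to it. A special leg requires an arc from the component to an outside vertex of in-degree~1, and the only arc leaving $\{a_i,b_i\}$, if any, goes to $a_{i+1}$, which has in-degree~2. Hence nothing else is added.
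\end{proof}

The failure can be seen directly on the five vertices of $T_2$, where $b_1$ and $a_2$ are both at distance~2 from $a_0$.

\section{Conclusion}

On di-trees, \MD{} amounts to packing paths in a tree, and the known rules for undirected and oriented trees are the cases in which this packing is immediate. Is there a similar formula, up to a bounded correction, for digraphs whose underlying graph is unicyclic? If so, could it be extended to cactus graphs, a case raised in~\cite{DFH}?

\end{document}
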